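\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtr}{d_{\rm tr}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\medskip\noindent{\bf #1} {\it #2}\par\smallskip}

\begin{document}

\title{Optimal constants in the stability of the Betke--Weil inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Betke--Weil inequality $L(K)^2\ge 6\sqrt3\,A(K,-K)$ compares the perimeter of a planar convex domain $K$ with the mixed area of $K$ and $-K$. Bartha, Bencs, B\"or\"oczky and Hug showed that if equality holds up to a factor $1+\eps$, where $\eps\le2^{-28}$, then $K$ lies between two concentric homothetic regular triangles of ratio $1+400\sqrt\eps$. We obtain the ratio $1+3\sqrt\eps$ for all $\eps\le2^{-8}$, and we show that the constant $3$ is best possible. We also prove an estimate for all $\eps\ge0$ which is asymptotically sharp both for $\eps\to0$ and for $\eps\to\infty$. The proofs are not computer-assisted.
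\end{abstract}

\section{Introduction}

A convex domain is a compact convex set $K\subset\R^2$ with interior points. Its perimeter and area are written $L(K)$ and $A(K)$, and $A(\cdot,\cdot)$ stands for the mixed area (see Schneider \cite{Sch14}). Our starting point is the following result of \cite{BeW91}.

\begin{theorem}[Betke, Weil (1991)]\label{BW}
Every convex domain $K$ satisfies $L(K)^2\ge6\sqrt3\,A(K,-K)$.
\end{theorem}

Regular triangles give equality. To quantify this, consider the deficit
\[
\delta(K)=\frac{L(K)^2}{6\sqrt3\,A(K,-K)}-1,
\]
and, as in \cite{BBBH}, the least number $\dtr(K)\ge0$ for which some regular triangle $\Delta$ with centroid $z$ satisfies
\[
\Delta-z\subset K-z\subset(1+\dtr(K))(\Delta-z).
\]
Both quantities are invariant under similarities. The main theorem of \cite{BBBH} relates them, and it shows in particular that there are no other extremizers.

\begin{theorem}[Bartha, Bencs, B\"or\"oczky, Hug (2021)]\label{old}
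If $\delta(K)\le\eps\le2^{-28}$, then $\dtr(K)\le400\sqrt\eps$.
\end{theorem}

The proof combines validated numerics with deformations of polygons, and an example in \cite{BBBH} shows that the exponent $\frac12$ is optimal. We know of no improvement of Theorem~\ref{old} in the literature. For stability in the related problem with two independent bodies, see B\"or\"oczky and Hug \cite{BH20}.

Our first result gives the optimal constant, on a much larger range.

\begin{theorem}\label{main}
If $K$ is a convex domain with $\delta(K)\le\eps\le2^{-8}$, then
\[
\dtr(K)\le3\sqrt\eps .
\]
\end{theorem}

The second result needs no smallness assumption.

\begin{theorem}\label{global}
If $K$ is a convex domain with $\delta(K)\le\eps$, then
\[
\dtr(K)\le\tfrac92\,\eps+\min\left\{18\sqrt\eps,\ \tfrac92\right\}.
\]
\end{theorem}

To describe how sharp these estimates are, we put $\omega(\eps)=\sup\{\dtr(K):\delta(K)\le\eps\}$.

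\begin{prop}\label{sharp}
We have
\[
\liminf_{\eps\to0}\frac{\omega(\eps)}{\sqrt\eps}\ge3,\qquad
\omega(\eps)\ge\tfrac92\,\eps\ \text{ for all }\eps\ge0,\qquad
\omega(0.061)>3\sqrt{0.061}.
\]
\end{prop}

The first bound comes from a regular triangle with a flat isosceles triangle attached to one side, and the other two come from isosceles triangles. Thus the constant $3$ in Theorem~\ref{main} cannot be lowered, however small the range of $\eps$ is made, and $2^{-8}$ cannot be replaced by $2^{-4}$. Since $15\sqrt\eps\le60\,\eps^{3/4}$ for $\eps\ge2^{-8}$, the three statements combine as follows.

\begin{corollary}\label{cor}
Every convex domain $K$ satisfies
\[
\dtr(K)\le3\,\delta(K)^{1/2}+60\,\delta(K)^{3/4}+\tfrac92\,\delta(K),
\]
and neither $3$ nor $\frac92$ can be decreased. More precisely, $\omega(\eps)/\sqrt\eps\to3$ as $\eps\to0$, and $0\le\omega(\eps)-\frac92\eps\le\frac92$ for all $\eps\ge0$.
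\end{corollary}

The middle term can be omitted if $\delta(K)\le2^{-8}$ or $\delta(K)\ge\frac94$. We have not been able to decide whether it can always be omitted, and we do not determine the largest range in which Theorem~\ref{main} holds.

For the proofs, we cut $\partial K$ into three arcs according to the direction of the tangent. Betke's formula \cite{Bet92}, also a main tool in \cite{BeW91,BBBH}, then expresses $A(K,-K)$ as twice the area of an inscribed triangle plus an interaction between the arcs. Lemma~\ref{twobounds} bounds the interaction in two ways. The first bound amounts to a comparison with a circumscribed hexagon, an idea used by Chakerian \cite{Cha66} for domains of constant width and in \cite{BBBH}. Together with a rotation argument like that of P\'al \cite{Pal20}, it shows that the arcs can be chosen almost straight. The second bound lets us remove the interaction without any loss. In Section~\ref{seclocal} we then construct the regular triangle for Theorem~\ref{main}. Theorem~\ref{global} and Proposition~\ref{sharp} are proved in Sections~\ref{secglobal} and~\ref{secsharp}.

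\section{Notation and formulas for the mixed area}

We identify $\R^2$ with $\mathbb C$. The scalar product is $\langle\cdot,\cdot\rangle$, the convex hull of $p_1,\dots,p_m$ is $[p_1,\dots,p_m]$, and $x_\pm=\max\{\pm x,0\}$. The support function of $K$ is $h_K$, and $w_K(n)=h_K(n)+h_K(-n)$ is the width. We parametrize $\partial K$ counterclockwise by arc length $s$ and write $e^{i\varphi(s)}$ for the unit tangent, which exists almost everywhere.

The mixed area is symmetric and continuous. In each argument it is translation invariant, Minkowski linear and monotone. Moreover,
\begin{equation}\label{mink}
A(K,K')=\frac12\int_{\partial K}h_{K'}(-ie^{i\varphi})\,ds,\qquad
w_K(ie^{i\theta})=\frac12\int_{\partial K}|\sin(\varphi-\theta)|\,ds .
\end{equation}
Write $\varphi'=\varphi(s')$. Taking $K'=K-K$ in \eqref{mink}, we get
\[
A(K)+A(K,-K)=\frac12\iint_{s<s'}|\sin(\varphi'-\varphi)|\,ds\,ds'.
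\]
By Green's formula, the same expression without the absolute value equals $A(K)$. Hence, for any starting point of the parametrization,
\begin{equation}\label{betke}
A(K,-K)=\iint_{s<s'}\bigl(\sin(\varphi'-\varphi)\bigr)_-\,ds\,ds'.
\end{equation}
This is the integral form of Betke's formula. For a triangle $T$ it gives $A(T,-T)=2A(T)$.

Let $\Delta$ be a regular triangle with side length $\sigma$ and exterior unit normals $n_0,n_1,n_2$. We call $g_j=h_K(n_j)-h_\Delta(n_j)$ the \emph{gaps} of $\Delta$. The inradius of $\Delta$ is $\sigma/(2\sqrt3)$, so
\begin{equation}\label{gaps}
\dtr(K)=\min_{\Delta\subset K}\ \frac{2\sqrt3}{\sigma}\max\{g_0,g_1,g_2\}.
\end{equation}
Finally, $\Delta_0$ denotes the regular triangle $[-1,1,i\sqrt3]$.

\section{Auxiliary results for associated boundary arcs}\label{secarcs}

Fix $\theta\in\R$, and read indices modulo $3$. We split $\partial K$ into consecutive closed arcs $\Gamma_0,\Gamma_1,\Gamma_2$ such that, modulo $2\pi$,
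\[
\varphi=\theta+\tfrac{2\pi j}3+\chi\quad\text{with}\quad-\tfrac\pi3\le\chi<\tfrac\pi3
\]
almost everywhere on $\Gamma_j$. The arc $\Gamma_j$, which may be a point, runs from $v_j$ to $v_{j+1}$. Let $T=[v_0,v_1,v_2]$ and $G=12\sqrt3\,A(T)$.

We measure the arcs against directions which may be turned by a further angle $\vartheta\in[-\frac\pi6,\frac\pi6]$. The arcs and $T$ do not depend on $\vartheta$. Put $e_j=e^{i(\theta+\vartheta+2\pi j/3)}$, $n_j=-ie_j$ and
\begin{gather*}
x_j=\int_{\Gamma_j}\cos(\chi-\vartheta)\,ds,\quad
P_j=\int_{\Gamma_j}(\sin(\chi-\vartheta))_+\,ds,\quad
N_j=\int_{\Gamma_j}(\sin(\chi-\vartheta))_-\,ds,\\
y_j=P_j-N_j,\qquad V_j=P_j+N_j,\qquad h=\max_j\max\{P_j,N_j\}.
\end{gather*}
The sums of the $x_j$, the $y_j$ and the $V_j$ are denoted by $X$, $Y$ and $V$.

The vectors $v_{j+1}-v_j=(x_j+iy_j)e_j$ add up to zero. This gives
\begin{equation}\label{closure}
x_j=\frac X3+\frac{y_{j+1}-y_{j-1}}{\sqrt3},\qquad
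Q:=\sum_j\Bigl(y_j-\frac Y3\Bigr)^2=\sum_j\Bigl(x_j-\frac X3\Bigr)^2.
\end{equation}
Adding the determinants of the three pairs of consecutive sides of $T$, we find
\[
6A(T)=\frac{\sqrt3}2\sum_j(x_jx_{j+1}+y_jy_{j+1})-\frac12\sum_jx_j(y_{j+1}-y_{j-1}).
\]
The two sums equal $\frac13(X^2+Y^2)-Q$ and $\sqrt3\,Q$. Therefore
\begin{equation}\label{area}
G=X^2+Y^2-6Q=X^2+3Y^2-6\sum_jy_j^2 .
\end{equation}

Let $\rho_j(z)=h_K(n_j)-\langle z,n_j\rangle$. Along $\Gamma_j$ this function first decreases to $0$ and then increases, so
\begin{equation}\label{rho}
\rho_j(v_j)=N_j,\qquad\rho_j(v_{j+1})=P_j,\qquad\rho_j\le\max\{P_j,N_j\}\ \text{ on }\Gamma_j .
\end{equation}
The sum $\rho_0+\rho_1+\rho_2$ is a constant $a$, namely the height of the circumscribed regular triangle with normals $n_j$. Evaluation at $v_j$ gives $a=P_{j-1}+N_j+N_{j+1}+\frac{\sqrt3}2x_j+\frac12y_j$, and summation over $j$ yields
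\begin{equation}\label{height}
2\sqrt3\,a=X+\sqrt3\,V.
\end{equation}
The steep parts of the arcs are measured by
\[
M=\int_{\partial K}m(|\chi|)\,ds,\qquad\text{where }m(\alpha)=\bigl(\sin(\alpha-\tfrac\pi6)\bigr)_+ .
\]

\begin{lemma}\label{twobounds}
For every $\theta$, and for $\vartheta=0$,
\begin{align}
6\sqrt3\,A(K,-K)&\le X^2+V^2,\label{first}\\
6\sqrt3\,A(K,-K)&\le G+12\sqrt3\,hM.\label{second}
\end{align}
\end{lemma}

\begin{proof}
We apply \eqref{betke}, starting at $v_0$. Pairs of points on the same arc contribute nothing. On $\Gamma_0\times\Gamma_2$ we use $x_-=x_+-x$ and note that the integral of $-\sin(\varphi'-\varphi)$ is $\det(v_0-v_2,v_1-v_0)=2A(T)$. This gives
\[
A(K,-K)=2A(T)+E,\qquad
E=\sum_j\int_{\Gamma_j}\int_{\Gamma_{j+1}}\bigl(\sin(\chi(s')-\chi(s)-\tfrac\pi3)\bigr)_+\,ds'\,ds .
\]
The integrand vanishes unless $\alpha=-\chi(s)$ and $\beta=\chi(s')$ both lie in $(0,\frac\pi3]$. For such $\alpha,\beta$ we use the identity
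\begin{equation}\label{trig}
\sin\gamma\,\sin(\alpha+\beta-\gamma)=\sin\alpha\sin\beta-\sin(\gamma-\alpha)\sin(\gamma-\beta).
\end{equation}
With $\gamma=\frac\pi3$ it shows that $E\le\frac2{\sqrt3}\sum_jN_jP_{j+1}$. By \eqref{area} and the Cauchy--Schwarz inequality,
\begin{align*}
6\sqrt3\,A(K,-K)&\le X^2+3Y^2-6\sum_jy_j^2+12\sum_jN_jP_{j+1}\\
&=X^2+3V^2-6\sum_j(N_j+P_{j-1})^2\le X^2+V^2 .
\end{align*}

Next we claim that
\[
\sin(\alpha+\beta-\tfrac\pi3)\le2m(\alpha)\sin\beta+2m(\beta)\sin\alpha .
\]
This is trivial if $\alpha,\beta\le\frac\pi6$. If $\beta\le\frac\pi6\le\alpha$, apply \eqref{trig} to $\alpha-\frac\pi6$, $\beta$ and $\gamma=\frac\pi6$; the case $\alpha\le\frac\pi6\le\beta$ is symmetric. If $\alpha,\beta\ge\frac\pi6$, the left side is at most $m(\alpha)+m(\beta)$, and $\sin\alpha,\sin\beta\ge\frac12$. Integrating the claim gives $E\le2hM$, which is \eqref{second}.
\end{proof}

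For $\vartheta=0$ we have $X+iV=\int_{\partial K}e^{i|\chi|}\,ds$, so \eqref{first} contains Theorem~\ref{BW}. We now use \eqref{first} for two values of $\theta$ at once.

\begin{lemma}\label{frame}
Suppose that $6\sqrt3\,A(K,-K)=1$ and $\eps=\delta(K)\le\frac1{16}$. Define $\mu\in[0,\frac\pi6]$ by $\sqrt3\cos\mu+\sin\mu=\sqrt3+\sqrt\eps$. Then there is a $\theta$ such that, for $\vartheta=0$,
\[
V\le\sin\mu,\qquad X+\sqrt3\,V\le\cos\mu+\sqrt3\sin\mu,\qquad|Y|\le\sqrt3\,M.
\]
\end{lemma}

\begin{proof}
Let $\xi_\theta=\frac\pi6-|\chi|=\frac\pi6-{\rm dist}(\varphi-\theta,\frac{2\pi}3\mathbb Z)$ and
\[
Z(\theta)=\int_{\partial K}e^{i\xi_\theta}\,ds=e^{i\pi/6}(X-iV).
\]
The function $Z$ is continuous, $\re Z>0$, and $|Z|\ge1$ by \eqref{first}. Since $\xi_{\theta+\pi/3}=-\xi_\theta$, we have $Z(\theta+\frac\pi3)=\overline{Z(\theta)}$. So there is a $\theta$ for which $Z(\theta+\frac\pi6)$ is real. Adding $\frac\pi3$ to $\theta$ if necessary, we also have $\im Z(\theta)\ge0$.

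For this $\theta$, the function $\psi=\xi_{\theta+\pi/6}$ equals $\sgn(\chi)(\frac\pi6-|\xi_\theta|)$. Hence $|\sin\chi-\sin\psi|=\sqrt3\,m(|\chi|)$. As $\int\sin\psi\,ds=0$, we obtain $|Y|\le\sqrt3\,M$.

Write $\int e^{i|\psi|}\,ds=F_1+iF_2$. Then $F_1=Z(\theta+\frac\pi6)\ge1$ and $F_1^2+F_2^2\le L(K)^2=1+\eps$. The function $\sqrt3\,x+\sqrt{1+\eps-x^2}$ decreases on $[1,\sqrt{1+\eps}]$, so
\[
2\re Z(\theta)=2\int_{\partial K}\cos(\tfrac\pi6-|\psi|)\,ds=\sqrt3\,F_1+F_2\le\sqrt3+\sqrt\eps=2\cos(\tfrac\pi6-\mu).
\]
Since $|Z(\theta)|\ge1$, it follows that $\im Z(\theta)\ge\sin(\frac\pi6-\mu)$. It remains to insert these two bounds into $2V=\re Z(\theta)-\sqrt3\im Z(\theta)$ and $X+\sqrt3\,V=\sqrt3\re Z(\theta)-\im Z(\theta)$.
\end{proof}

\section{Sharp local stability}\label{seclocal}

\begin{proof}[Proof of Theorem~\ref{main}]
The proof has six steps. Step~1 replaces $A(K,-K)$ by $2A(T)$. In Step~2 we choose $\vartheta$ so that the largest $P_j$ equals the largest $N_j$, and Step~3 produces a regular triangle in $K$. If the two maxima occur on different arcs, this triangle suffices (Step~4). Otherwise it suffices unless $K$ is very close to a kite (Step~5). In that case we shrink it and, if necessary, tilt it (Step~6).

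We may assume that $\eps=\delta(K)$ and $6\sqrt3\,A(K,-K)=1$. Then $L:=L(K)=\sqrt{1+\eps}\le1.002$, and $G\le1$ by monotonicity. Choose $\theta$ by Lemma~\ref{frame}. From $\sqrt\eps\le\frac1{16}$ we get $\sin\mu\le0.0664$. We also have $X^2\ge1-V^2$ by \eqref{first}, and $M\le L-X$ because $m(\alpha)+\cos\alpha\le1$. Finally, $2h\le V+|Y|$. Thus, for $\vartheta=0$,
\begin{equation}\label{apriori}
V\le0.0664,\quad X\ge0.9977,\quad M\le0.0043,\quad|Y|\le0.0075,\quad h\le0.037 .
\end{equation}

\step{Step 1}{If $\gamma:\partial K\to[-0.32,0.32]$ is measurable, then $\Lambda=\int_{\partial K}\cos(\chi-\gamma)\,ds$ satisfies $\Lambda^2\le(1+\eps)G$.}

We have $1-\cos(x+y)\ge2\sin x\sin y$. Where $|\chi|\ge\frac\pi6$, we apply this with $x=|\chi|-\frac\pi6$ and $y=\frac\pi6-0.32$. It follows that $1-\cos(\chi-\gamma)\ge0.4\,m(|\chi|)$ everywhere. Hence $0\le\Lambda\le L-0.4M\le L(1-0.39M)$. By \eqref{apriori} and \eqref{second},
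\[
(1-0.39M)^2\le1-0.77M\le1-12\sqrt3\,hM\le G .
\]

\step{Step 2}{The choice of $\vartheta$.}

For $\vartheta=0$ we have $|y_j|\le0.037$ and $x_j\ge X/3-V/\sqrt3>0.29$. So Step~1 applies with $\gamma=\arg(x_j+iy_j)$ on $\Gamma_j$, and it gives $L(T)^2\le G+\eps$. For every $\vartheta$ we have $X^2+Y^2\le L(T)^2$, and hence $6Q\le\eps$ by \eqref{area}. Three numbers with sum zero and sum of squares $Q$ have absolute value at most $\sqrt{2Q/3}$. Thus, for every $\vartheta$,
\begin{equation}\label{shape}
|x_j-X/3|\le\tfrac1{48},\qquad|y_j-Y/3|\le\tfrac1{48}.
\end{equation}
For $\vartheta=0$, this and \eqref{apriori} give $|y_j|/x_j<0.075$. Passing from $0$ to $\vartheta$ multiplies $x_j+iy_j$ by $e^{-i\vartheta}$. So all $y_j$ are positive for $\vartheta=-0.075$ and negative for $\vartheta=0.075$. By continuity, we can fix from now on a $\vartheta$ with $|\vartheta|\le0.075$ and
\[
\max_jP_j=\max_jN_j=h .
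\]
As functions of $\vartheta$, the $P_j$ are non-increasing and the $N_j$ are non-decreasing. Therefore $h\le0.037$ still holds. Moreover, $X\ge0.9977\cos0.075-0.0075\sin0.075$. With \eqref{shape} and $V_j\le2h$ we obtain
\begin{equation}\label{bounds}
X\ge0.994,\qquad0.3123X\le x_j\le0.3543X,\qquad V_j\le x_j/4 .
\end{equation}

A \emph{test length} of $\Gamma_j$ is a finite sum $\sum_\nu\langle z_\nu-z_{\nu-1},e^{i\beta_\nu}e_j\rangle$, where the points $z_\nu$ subdivide $\Gamma_j$ from $v_j$ to $v_{j+1}$ and $|\beta_\nu|\le\arctan\frac14$. Since $0.075+\arctan\frac14<0.32$, Step~1 shows that any test lengths $\ell_j$ of the three arcs satisfy
\begin{equation}\label{test}
(\ell_0+\ell_1+\ell_2)^2\le(1+\eps)G .
\end{equation}
In particular, $\sqrt{x_j^2+V_j^2}$ is a test length of $\Gamma_j$: subdivide at a zero of $\rho_j$ and use the angles $\mp\arctan(V_j/x_j)$. We shall estimate it by means of
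\begin{equation}\label{root}
\sqrt{x^2+v^2}\ge x+\frac{v^2}{2.031\,x}\qquad\text{for }0\le v\le x/4 .
\end{equation}

\step{Step 3}{The regular triangle $\Delta'=\{z:\rho_j(z)\ge\max\{P_j,N_j\}\text{ for all }j\}$ lies in $K$.}

By \eqref{height} and \eqref{bounds} we have $a>5h$. Hence $\rho_j(v_{j+2})=a-N_{j+2}-P_{j+1}>3h$ for all $j$, and so the centroid of $T$ is an interior point of $\Delta'$. By \eqref{rho}, the interior of $\Delta'$ does not meet $\partial K$. Thus $\Delta'\subset K$.

The gaps of $\Delta'$ are $\frac12(V_j+|y_j|)\le h$. By \eqref{height}, its side length is $\frac13(X-\sqrt3\sum_j|y_j|)$. Now \eqref{gaps} gives
\begin{equation}\label{dbound}
\dtr(K)\le\frac{6\sqrt3\,h}{X-\sqrt3\sum_j|y_j|}.
\end{equation}

\step{Step 4}{The theorem holds if $P_{j_1}=N_{j_2}=h$ with $j_1\ne j_2$.}

Let $j_3$ be the third index. We have $y_{j_1}\ge0\ge y_{j_2}$, $V_{j_1}=2h-y_{j_1}$, $V_{j_2}=2h+y_{j_2}$ and $V_{j_3}\ge|y_{j_3}|$. Put
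\[
u=y_{j_1}-y_{j_2},\qquad u'=y_{j_1}+y_{j_2},\qquad u''=y_{j_3}-\tfrac{12}{23}u',
\]
so that $|u'|\le u$. By \eqref{root} and \eqref{bounds}, the square of $\sum_j\sqrt{x_j^2+V_j^2}$ is at least $X^2+\frac{11}4\sum_jV_j^2$. Therefore \eqref{test}, \eqref{area} and $G\le1$ imply
\begin{align*}
\eps&\ge\tfrac{11}4\sum_jV_j^2+6\sum_jy_j^2-3Y^2\\
&\ge\tfrac{11}8(4h-u)^2+3u^2-\bigl(\tfrac{36}{23}-\tfrac{11}8\bigr)(u')^2+\tfrac{23}4(u'')^2\\
&\ge\tfrac{11}8(4h-u)^2+\tfrac{14}5u^2+\tfrac{23}4(u'')^2 .
\end{align*}
We have $2\sqrt\eps\le\frac18$ and $\sum_j|y_j|\le\frac{35}{23}u+|u''|$. The Cauchy--Schwarz inequality yields
\begin{align*}
4h+2\sqrt\eps\sum_j|y_j|&\le(4h-u)+\tfrac65u+\tfrac18|u''|\\
&\le\sqrt{\tfrac8{11}+\tfrac{18}{35}+\tfrac1{368}}\,\sqrt\eps\le1.12\sqrt\eps\le\tfrac2{\sqrt3}X\sqrt\eps .
\end{align*}
In view of \eqref{dbound}, this proves $\dtr(K)\le3\sqrt\eps$.

\step{Step 5}{In the remaining case, either \eqref{dbound} suffices or $K$ is close to a kite.}

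After a cyclic relabelling we have $P_0=N_0=h$, so $y_0=0$. We apply a direct similarity such that $v_0=-1$ and $v_1=1$, and we keep all letters for the rescaled quantities. Only scale invariant relations from the previous steps will be used. Now $e_0=1$ and $x_0=2$, and $\Gamma_0$ has a lowest point $q=s-ih$. We may assume that $s\ge0$, because the reflection in the imaginary axis merely interchanges the indices $1,2$ and the letters $P,N$. Put
\[
k=\sqrt{3\eps},\qquad\text{so that}\quad k\le0.1083,\quad k^2\le0.01172 .
\]
Our goal is $\dtr(K)\le\sqrt3\,k$.

Write $\im v_2=\sqrt3\,w^2$ with $w>0$. Then
\[
G=36w^2,\qquad x_1+x_2=1+3w^2,\qquad y_1-y_2=\sqrt3\,(1-w^2),
\]
and $x_1+x_2\le4.41$ by \eqref{bounds}. Let $W=V_1+V_2$. The triangle inequality and \eqref{root} give
\[
\sqrt{x_1^2+V_1^2}+\sqrt{x_2^2+V_2^2}\ge\sqrt{(x_1+x_2)^2+W^2}\ge1+3w^2+W^2/9 .
\]
Define $r\ge0$ and $c$ by
\[
r^2=3\bigl(\sqrt{1+\eps}-w\bigr)^2+W^2/9,\qquad2c=2+k^2-r^2 .
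\]
Taking square roots in \eqref{test}, we see that
\begin{equation}\label{cap}
\text{every test length of $\Gamma_0$ is at most $2c$.}
\end{equation}
One such test length is $2\sqrt{1+h^2}$. Hence $r\le k$ and
\begin{equation}\label{hupper}
h^2\le c^2-1\le k^2-r^2+k^4/4,\qquad h\le k(1+k^2/8)\le0.1085 .
\end{equation}

The gaps of $\Delta_0=[-1,1,i\sqrt3]$ are $h,N_1,P_2$. The triangle $\Delta'$ arises from $\Delta_0$ by moving the sides with normals $n_1,n_2$ inwards by $D_1=(y_1)_+$ and $D_2=(y_2)_-$, respectively. With $D=D_1+D_2$ we have
\begin{equation}\label{WD}
W\le3r,\qquad2D\le W+\sqrt3\,(1-w^2)\le W+2\sqrt3\bigl(\sqrt{1+\eps}-w\bigr)\le\sqrt{13}\,r .
\end{equation}
Estimate \eqref{dbound} now reads $\dtr(K)\le\sqrt3\,h/(1-D/\sqrt3)$. So we are done unless $h>k(1-D/\sqrt3)$, which we assume from now on. Then $h^2>k^2(1-2.082\,r)$ by \eqref{WD}, and \eqref{hupper} gives
\[
0\le c^2-1-h^2<2.082\,k^2r-r^2+k^4/4\le1.334\,k^4 .
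\]
In particular,
\begin{equation}\label{rsmall}
k>0,\qquad r\le2.2\,k^2,\qquad h^2\ge0.946\,k^2 .
\end{equation}

To locate $q$, put $s'=\min\{s,\frac12\}$ and $q'=s'-ih$. We subdivide $\Gamma_0$ at $q$ and use the directions of $q'+1$ and $1-q'$, whose slopes are at most $2h<\frac14$ in absolute value. As $s\ge s'\ge0$, the resulting test length is at least $|q'+1|+|q'-1|$. By \eqref{cap}, $q'$ lies in the ellipse with foci $\pm1$ and semi-axes $c$ and $\sqrt{c^2-1}$. Thus
\[
(s')^2\le c^2\,\frac{c^2-1-h^2}{c^2-1}\le1.012\cdot\frac{1.334}{0.946}\,k^2<0.13^2,
\]
and so $s<0.13$.

The distances from $q$ to the side lines of $\Delta_0$ with normals $n_1,n_2$ are
\[
b_1=\tfrac{\sqrt3}2(1-s)+\tfrac h2,\qquad b_2=\tfrac{\sqrt3}2(1+s)+\tfrac h2 .
\]
They satisfy $0.75\le b_1\le0.921$ and $b_1\le b_2\le1.3\,b_1$. Let $\tau=\max\{D_1/b_1,D_2/b_2\}$. From \eqref{WD}, $N_1+D_1\le V_1$ and $P_2+D_2\le V_2$ we get
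\begin{equation}\label{tau}
\tau\le2.41\,r,\qquad N_1+\tau b_1\le W\le3r,\qquad P_2+\tau b_2\le1.3\,W\le3.9\,r .
\end{equation}
By \eqref{rsmall}, $\tau<0.063$.

\step{Step 6}{Construction of the regular triangle near a kite.}

Let $t=0$ if $h\le k$, and $t=0.8\,k$ if $h>k$. Put
\[
p=1+t(q-1),\qquad p^*=i\sqrt3+te^{i\pi/3}(q-1),\qquad\Delta=\tau q+(1-\tau)[-1,p,p^*].
\]
The triangle $\Delta$ is regular, and two of its vertices lie in $[-1,q,1]\subset K$. The scalar products of $e^{i\pi/3}(q-1)$ with $n_1$ and $n_2$ are $\frac h2-\frac{\sqrt3}2(1-s)<0$ and $-h<0$. Hence the third vertex $z^*=\tau q+(1-\tau)p^*$ satisfies
\[
\langle z^*,n_j\rangle\le h_{\Delta_0}(n_j)-\tau b_j\le h_{\Delta'}(n_j)\qquad(j=1,2).
\]
As $\im z^*>0$, we get $z^*\in\Delta'$, and so $\Delta\subset K$. By \eqref{gaps}, it remains to show that each gap $g_j$ of $\Delta$ is at most $k$ times half the side length of $\Delta$.

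Suppose first that $h\le k$. Half the side length is $1-\tau$, and $g_0=(1-\tau)h\le(1-\tau)k$. The other gaps are $N_1+\tau b_1$ and $P_2+\tau b_2$. By \eqref{tau} and \eqref{rsmall}, they are at most $8.58\,k^2\le0.93\,k\le(1-\tau)k$.

Now suppose that $h>k$. Then \eqref{hupper} gives $r\le k^2/2$, so that
\[
3r\le0.163\,k,\qquad\tau\le0.131\,k\le0.0142,\qquad t\le0.0867 .
\]
Write $p+1=2-t(1-s)-ith=2\lambda e^{-i\alpha}$ with $\lambda>0$ and $0<\alpha<\frac\pi2$. Then $\lambda\ge1-\frac t2$ and
\[
\alpha\le\tan\alpha\le\frac{th}{2-t}\le0.0454\,h\le0.046\,k\le0.005 .
\]
Half the side length of $\Delta$ is $(1-\tau)\lambda\ge0.94$. The normals of $\Delta$ are $n_j'=n_j\cos\alpha-e_j\sin\alpha$, and $h_K(n_j')$ is attained on $\Gamma_j$.

For $z\in\Gamma_1$ we have $\langle z-1,n_1\rangle\le N_1$ and $\langle z-1,e_1\rangle\ge0$, so $\langle z-1,n_1'\rangle\le N_1$. The corresponding side of $\Delta$ contains the point $1+(t+\tau-t\tau)(q-1)$, and $\langle1-q,n_1'\rangle\le b_1+0.006$. Hence, by \eqref{tau},
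\[
g_1\le N_1+(t+\tau)(b_1+0.006)\le3r+0.927\,t+0.006\,\tau\le0.91\,k .
\]
Similarly, $\langle z+1,n_2'\rangle\le P_2+\alpha x_2$ on $\Gamma_2$, and the corresponding side contains $-1+\tau(q+1)$. Hence
\[
g_2\le P_2+4.41\,\alpha+\tau(b_2+0.006)\le0.42\,k .
\]

The distance from $q$ to the line through $-1$ and $p$ is $(1-t)h/\lambda$. Therefore
\[
g_0=(1-\tau)(1-t)\frac h\lambda+g,\qquad\text{where }g=\max_{z\in\Gamma_0}\langle z-q,n_0'\rangle .
\]
We claim that $g\le0.026\,k^2h$. Assume that $g>0$ and that the maximum is attained at $z=q-\xi+i\eta$, where $\eta\ge0$. Then $g=\xi\sin\alpha-\eta\cos\alpha$, so $\xi>0$ and $\eta\le0.046\,h\xi$. We subdivide $\Gamma_0$ at $z$ and $q$ and use the angles $-\beta,0,\beta$ with $\beta=\arctan h$. Since $1-\cos\beta\ge0.495\,h^2$, $\sin\beta\le h$ and $h>k$, we deduce from \eqref{cap} that
\[
2+k^2\ge2\sqrt{1+h^2}+\xi(1-\cos\beta)-\eta\sin\beta\ge2+k^2-\frac{k^4}4+0.449\,k^2\xi .
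\]
Thus $\xi\le0.557\,k^2$, and the claim follows from $g\le0.046\,h\xi$.

Finally, $(1-t)/\lambda^2\le(1-t)/(1-\frac t2)^2\le1-\frac{t^2}4=1-0.16\,k^2$. Using \eqref{hupper}, we arrive at
\[
\frac{g_0}{(1-\tau)\lambda}\le h\,(1-0.16\,k^2+0.028\,k^2)\le k\Bigl(1+\frac{k^2}8\Bigr)(1-0.132\,k^2)\le k .
\]
This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem~\ref{global}}\label{secglobal}

The deficit is continuous, and $\dtr$ is lower semicontinuous by compactness. So we may assume in this section that $K$ is smooth and strictly convex and that $\eps=\delta(K)$.

Let $\Delta(\theta)$ be a largest regular triangle in $K$ with the exterior normals $n_j=-ie^{i(\theta+2\pi j/3)}$. It is unique: if $K$ contained two different translates of it, the translate halfway between them would lie in the interior of $K$. Hence $\Delta(\theta)$ depends continuously on $\theta$. Its side length $\sigma$ and its gaps $g_j$ are related to the height $a$ from Section~\ref{secarcs} by
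\begin{equation}\label{asum}
a=\tfrac{\sqrt3}2\sigma+g_0+g_1+g_2 .
\end{equation}

\begin{lemma}\label{maxtri}
For every $\theta$ we have $A(K,-K)\le\sigma a$. If two gaps of $\Delta(\theta)$ have the same value $g$, then also $8g\,A(K,-K)\le\sigma L(K)^2$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(\theta)$. By maximality, the exterior normals of $K$ at the vertices of $\Delta$ on $\partial K$ do not lie in an open half plane through the origin. This leaves two cases. In both we use that, by monotonicity, $A(K,-K)$ is at most the area of any parallelogram containing $K$.

\step{Case 1}{Two of these normals are opposite.}

Say they belong to the endpoints of the side with normal $n_0$, and put $w_j=w_K(n_j)$. Then $K$ lies in a parallelogram of area $\sigma w_0$. Since $a=\sum_jh_K(n_j)$ and $\sum_jn_j=0$, the subadditivity of $h_K$ gives $w_0\le a\le w_1+w_2$. This proves the first assertion.

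Three numbers in $[-1,1]$ with sum zero have absolute values adding up to at most $2$. Hence \eqref{mink} gives $L(K)\ge w_0+w_1+w_2\ge w_0+a\ge w_0+2g$. Thus $L(K)^2\ge8gw_0$, and the second assertion follows.

\step{Case 2}{All vertices of $\Delta$ lie on $\partial K$, and the tangents there bound a triangle $S=[z_0,z_1,z_2]\supset K$.}

We scale so that $A(S)=1$ and use barycentric coordinates $\beta_0,\beta_1,\beta_2$ with respect to $S$. For $j\ne k$, let $l_{jk}$ be the value of $\beta_k$ at the vertex of $\Delta$ on $[z_j,z_k]$, so that $l_{jk}+l_{kj}=1$. Let $\{j,k,m\}=\{0,1,2\}$. The side of $\Delta$ facing $z_j$ cuts off the area $l_{jk}l_{jm}$ from $S$. Together with a point $z$, it spans a triangle of signed area $l_{jk}l_{jm}-l_{jm}\beta_k(z)-l_{jk}\beta_m(z)$, counted positively outwards. Consequently,
\[
\tfrac12\sigma a=A(\Delta)+\tfrac12\sigma(g_0+g_1+g_2)=1-\mu_0-\mu_1-\mu_2,\qquad
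\mu_j=\min_K\,(l_{jm}\beta_k+l_{jk}\beta_m).
\]

We label the vertices of $S$ so that $l_{02}$ is the smallest of the six numbers $l_{jk}$. Let $c=1-\max_K\beta_0$. Then $c\le l_{02}$, so all six numbers lie in $[c,1-c]$. Take a longest chord of $K$ parallel to $[z_1,z_2]$. Let $y$ be the value of $\beta_0$ on it, and let $\eta_1,\eta_2$ be the minima of $\beta_2,\beta_1$ on it. Its length is $\ell\,|z_1-z_2|$ with $\ell=1-y-\eta_1-\eta_2$. The tangents at its endpoints are parallel, and so $A(K,-K)\le2\ell(1-c)$.

We estimate the $\mu_j$ at a point where $\beta_0$ is maximal, at the endpoints of the chord, and at a vertex of $\Delta$. This gives
\begin{align*}
\mu_0&\le c\,l_{01},\\
\mu_1&\le l_{10}\eta_1+l_{12}\min\{y,l_{10}\}\le(1-c)\eta_1+l_{12}y-c(y-l_{10}),\\
\mu_2&\le l_{20}\eta_2+l_{21}y\le(1-c)\eta_2+l_{21}y .
\end{align*}
The right sides add up to $1-\ell(1-c)$. Hence $\sigma a\ge2\ell(1-c)\ge A(K,-K)$.

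For the second assertion, say $g_1=g_2=g$. The arc of $\partial K$ over the side with normal $n_j$ has length at least $\sqrt{\sigma^2+4g_j^2}$. So $L(K)\ge(\frac{\sqrt3}2\sigma+g_0)+4g=a+2g$, and thus $\sigma L(K)^2\ge8g\sigma a\ge8g\,A(K,-K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
The gaps of $\Delta(\theta)$ are continuous in $\theta$, and they are permuted cyclically when $\theta$ increases by $\frac{2\pi}3$. If the largest gap were always attained at a single index, that index would be constant, which is impossible. So for some $\theta$ the largest gap $g$ occurs twice. By \eqref{gaps} and Lemma~\ref{maxtri},
\[
\dtr(K)\le\frac{2\sqrt3\,g}\sigma\le\frac{\sqrt3}4\cdot\frac{L(K)^2}{A(K,-K)}=\frac92(1+\eps).
\]
This proves the theorem for $\eps\ge\frac1{16}$.

For $\eps\le\frac1{16}$, we normalize $6\sqrt3\,A(K,-K)=1$ and take $\theta$ and $\mu$ from Lemma~\ref{frame}. By \eqref{gaps}, \eqref{asum}, Lemma~\ref{maxtri} and \eqref{height},
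\[
\dtr(K)\le\frac{2\sqrt3\,a}\sigma-3\le36a^2-3\le3(\cos\mu+\sqrt3\sin\mu)^2-3=6(\sqrt3+\sqrt\eps)\sin\mu .
\]
The function $f(x)=x+\sqrt3(\sqrt{1-x^2}-1)$ is concave and increasing on $[0,\frac12]$. It satisfies $f(0)=0$, $f(0.4)>\frac14$ and $f(\sin\mu)=\sqrt\eps\le\frac14$. Hence $\sin\mu\le1.6\sqrt\eps$, and
\[
\dtr(K)\le9.6\,(\sqrt3+\sqrt\eps)\sqrt\eps\le18\sqrt\eps+\tfrac92\,\eps.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{sharp}}\label{secsharp}

For small $h>0$, consider the kite $K_h=[-1,-ih,1,i\sqrt3]$. It contains $\Delta_0$ and lies in a regular hexagon of area $2A(\Delta_0)$. So $A(K_h,-K_h)=2\sqrt3$ by monotonicity, and
\[
\delta(K_h)=\tfrac19\bigl(2+\sqrt{1+h^2}\bigr)^2-1=\tfrac13h^2+O(h^4).
\]
Let $\Delta_h\subset K_h$ attain the minimum in \eqref{gaps}. Since $\dtr(K_h)\le\sqrt3\,h$, we have $\Delta_h\to\Delta_0$ as $h\to0$. In particular, two vertices $p_\pm$ of $\Delta_h$ tend to $\pm1$. They lie in $K_h$, so
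\[
\im p_\pm\ge-h(1-|\re p_\pm|)=-o(h).
\]
The side $[p_-,p_+]$ therefore meets the imaginary axis at a height of at least $-o(h)$, and its exterior normal tends to $-i$. As $-ih\in K_h$, the gap at this side is at least $(1-o(1))h$. Thus
\[
\dtr(K_h)\ge(1-o(1))\sqrt3\,h=(3-o(1))\sqrt{\delta(K_h)}.
\]
Since $\delta(K_h)$ takes all small positive values, the first assertion follows.

For $H\ge\sqrt3$, consider the isosceles triangle $S_H=[-1,1,iH]$. We claim that
\begin{equation}\label{iso}
\dtr(S_H)\ge\tfrac12(\sqrt3\,H-3).
\end{equation}
Suppose that a similar copy of $S_H$ lies between $\Delta=[-\sqrt3-i,\sqrt3-i,2i]$ and $\lambda\Delta$. By symmetry, we may assume that its apex $v$ lies in the quadrilateral spanned by $0$, the vertex $2\lambda i$, and the midpoints of the two adjacent sides of $\lambda\Delta$. This quadrilateral lies in the disc with diameter $[0,2\lambda i]$, and hence in the disc whose boundary passes through $2\lambda i$ and $\pm\sqrt3-i$. So the base of $\Delta$ subtends at $v$ an angle at least as large as at $2\lambda i$. Comparing with the apex angle of $S_H$, we get $1/H\ge\sqrt3/(2\lambda+1)$, which proves \eqref{iso}.

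On the other hand,
\[
\delta(S_H)=\frac{(1+\sqrt{1+H^2})^2}{3\sqrt3\,H}-1
\]
takes all values in $[0,\infty)$. For $H\ge\sqrt3$ we have $1+\sqrt{1+H^2}\le\sqrt3\,H$, and so
\[
\frac92\,\delta(S_H)=\frac{\sqrt3}2H+\sqrt3\,\frac{1+\sqrt{1+H^2}}H-\frac92\le\frac{\sqrt3\,H-3}2\le\dtr(S_H).
\]
This is the second assertion. For $H=\frac32\sqrt3$ we obtain $\delta(S_H)=(4\sqrt{31}-19)/54<0.061$ and $\dtr(S_H)\ge\frac34>3\sqrt{0.061}$, which is the third. \hfill$\Box$

\end{document}
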